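\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Condition}{Condition}
\renewcommand{\theCondition}{C\arabic{Condition}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\title{Well-Posedness and Sharp Stability for Stochastic Delay Differential Equations with Critical Singular Drift}
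\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract}\\
We show that stochastic delay differential equations are strongly well-posed if the singular drift and the diffusion gradient lie in $L^q_tL^p_x$ with $d/p+2/q\leq1$, $p>d$, $p\geq2$, and the memory term has an Osgood modulus. The Osgood condition cannot be weakened. For Lipschitz memory terms we find the optimal modulus of continuity in the initial segment. On the critical line it is $\eps\exp(C|\log\eps|^{1-1/q})$. The endpoint $C_tL^d_x$, $d\geq3$, and coefficients with a small form bound are covered with conditional uniqueness.
\end{abstract}

\section{Introduction and Main Results}

The subject of this paper is the equation
\begin{equation}\label{deq}
\dd X(t)=V(t,X_t)\dd t+b(t,X(t))\dd t+\sigma(t,X(t))\dd W(t),\qquad X_0=x,
\end{equation}
in $\R^d$. Here $X_t(s):=X(t+s)$ for $s\in[-r,0]$, $W$ is a $d$-dimensional Brownian motion, $\sigma$ is a non-degenerate $d\times d$ matrix, and all coefficients are Borel. For $V=0$ it reduces to
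\begin{equation}\label{nd}
\dd Y(t)=b(t,Y(t))\dd t+\sigma(t,Y(t))\dd W(t).
\end{equation}

Krylov and R\"ockner \cite{KR} and Zhang \cite{Z} solved \eqref{nd} for $b,\nabla\sigma\in L^q_tL^p_x$ with $d/p+2/q<1$. Bachmann \cite{B1} extended this to \eqref{deq}. For uniformly continuous $\sigma$ and sublinear Lipschitz $V$, he obtained strong well-posedness and Lipschitz dependence on the initial segment, on bounded sets and in all moments. The later work on \eqref{deq} known to us \cite{B2,B3,H} also stays below the critical line $d/p+2/q=1$.

On that line, \eqref{nd} was studied in \cite{BFGM,RZ,KM} for additive noise and in \cite{K2,K3,BK,LZ} for multiplicative noise. Closest to us is the paper of Luo and Zhao \cite{LZ}, who construct a stochastic flow when $b$ and $\nabla\sigma$ have a small form bound. Their solutions are unique among those which satisfy an occupation estimate. Krylov \cite{K2,K3} has unconditional uniqueness under additional assumptions. For $d<p<d+1$ we know of no unconditional result on the critical line, even without delay.

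Zvonkin's transformation is not available in the critical case. Instead we interpolate between the Girsanov shifts of two solutions, which gives a pathwise Volterra inequality whose kernel is the derivative of the flow of \eqref{nd}. Energy estimates for moments of this derivative go back to \cite{BFGM} and are used in \cite{LZ}. We perform such an estimate on the sphere bundle and combine it with optimal stopping. This controls the supremum in time, with the sharp dependence on the order of the moment.

\begin{Notation}
Let $r>0$ and $\Co:=C([-r,0],\R^d)$, with norm $\|\cdot\|_\infty$. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$, and $\M$ is the Hardy--Littlewood maximal operator in space. We put
$$a:=\sigma\sigma^\top,\qquad F:=(|b|^2+|\nabla\sigma|^2)^{1/2},\qquad [f]_{p,\ell}:=\sup_{z\in\R^d}|B_\ell|^{-1/p}\|f\|_{L^p(B_\ell(z))},$$
where $\nabla\sigma$ is the weak gradient in space. A \emph{modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
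\end{Notation}

\begin{Condition}\label{ell}
There is $\kappa\geq1$ with $\kappa^{-1}I\leq a\leq\kappa I$.
\end{Condition}
\begin{Condition}\label{osg}
$V(\cdot,0)\in L^1_{loc}(\R_{\geq0})$, and $|V(t,x)-V(t,y)|\leq\omega(\|x-y\|_\infty)$ for a modulus $\omega$ with $\int_0^1\dd u/\omega(u)=\infty$.
\end{Condition}
\begin{Condition}\label{lps}
$M(t):=[F(t)]_{p,1}$ belongs to $L^q_{loc}(\R_{\geq0})$, where $p,q\in[2,\infty]$, $p>d$ and
$$\frac dp+\frac2q\leq1.$$
\end{Condition}
The last condition is a special case of the following one, which depends on a parameter $\delta>0$.
\begin{Condition}\label{fb}
There is $0\leq g_\delta\in L^1_{loc}(\R_{\geq0})$ such that, for a.e.\ $t$,
$$\int F(t)^2\varphi^2\leq\delta^2\int|\nabla\varphi|^2+g_\delta(t)\int\varphi^2\qquad\forall\varphi\in H^1(\R^d).$$
\end{Condition}

\begin{Definition}
A \emph{solution on $[0,\tau]$}, where $\tau$ is a stopping time, is a continuous adapted process which satisfies \eqref{deq} up to $\tau$ with absolutely convergent drift integrals. For $\eta\in(0,\frac12]$ it is \emph{$\eta$-admissible} if $\int_0^{\tau\wedge T}|b(t,X(t))|^{1+\eta}\dd t<\infty$ a.s.\ for all $T$. For two solutions $X,\hat X$ with the same Brownian motion and initial segments $x,\hat x\in\Co$, we write
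$$\eps:=\|x-\hat x\|_\infty,\qquad D(T):=\sup_{-r\leq t\leq T}|X(t)-\hat X(t)|.$$
\end{Definition}

We can now state the main theorem.

\begin{Theorem}\label{main}
Assume \ref{ell}, \ref{osg} and \ref{lps}.
\begin{enumerate}
\item Pathwise uniqueness holds up to any stopping time, and every $x\in\Co$ admits a global strong solution. If $V(\cdot,0)\in L^2_{loc}$, its paths are locally $\alpha$-H\"older on $\R_{\geq0}$ for all $\alpha<1/2$. As $\eps\to0$, $D(T)\to0$ in probability, uniformly in $x,\hat x$.
\item If $\omega(u)=Ku$, then for all $\gamma,T\geq1$ and all $x\neq\hat x$,
$$\|D(T)\|_\gamma\leq\begin{cases}C\eps,&d/p+2/q<1,\\[2pt] C\eps\exp\big(C(\log^+\frac1\eps)^{1-1/q}\big),&d/p+2/q=1,\end{cases}$$
where $C=C(\gamma,T,d,p,q,\kappa,K,\|M\|_{L^q(0,T)})$.
\end{enumerate}
\end{Theorem}

Compared with \cite{B1}, the critical line is included and $V$ need not be Lipschitz or sublinear. No continuity assumption is made on $\sigma$, and $C$ does not depend on the size of $x$ and $\hat x$. The next result reaches beyond Lebesgue classes.

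\begin{Theorem}\label{form}
There is $\delta_0=\delta_0(d,\kappa)>0$ such that, under \ref{ell}, \ref{osg} and \ref{fb} with $\delta=\delta_0$, part 1 of Theorem \ref{main} holds in the class of $\frac12$-admissible solutions. If \ref{fb} holds for every $\delta>0$, the same is true for $\eta$-admissible solutions with any $\eta\in(0,\frac12]$. In that case $\omega(u)=Ku$ implies $\|D(T)\|_\gamma\leq C(\eps+\eps^\alpha)$ for every $\alpha\in(0,1)$ and $\gamma\geq1$, with $C$ independent of $x,\hat x$.
\end{Theorem}

For $d\geq3$, the second part applies to $F\in C([0,T];L^d)$, by Sobolev's inequality and uniform integrability. Both the condition on $V$ and the stability estimates are optimal.

\begin{Theorem}\label{sharp}
Let $\sigma=I$.
\begin{enumerate}
\item Let $b=0$, and let $\omega$ be any modulus with $\int_0^1\dd u/\omega(u)<\infty$. There is a bounded $V$ with modulus $\omega$ for which \eqref{deq} with $x=0$ has no strong solution, and pathwise uniqueness fails.
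\item Let $V=0$, $x\equiv0$, $\hat x\equiv\eps e_1$ and $\Lambda:=\log(1/\eps)$. Let $p,q$ be as in \ref{lps}, with $d/p+2/q=1$. There is $c>0$ such that, for all small $\eps$, some $b$ in the unit ball of $L^q(0,1;L^p)$ gives
$$\E D(1)\geq\tfrac12\eps\exp(c\Lambda^{1-1/q}).$$
A single $b\in L^q(0,1;L^p)$ gives $\E D(1)\geq\frac12\eps\exp(c\Lambda^{1-1/q}/\log\Lambda)$ for all small $\eps$.
\item Let $V,x,\hat x$ be as in part 2, $d\geq3$, and $\chi(\eps)\to0$ as $\eps\to0$. Some $b\in C([0,1];L^d)$ gives $\E D(1)\geq\eps^{1-\chi(\eps)}$ for all small $\eps$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For $p>d$ and $d/p+2/q>1$, uniqueness can fail already for \eqref{nd} \cite{GG}. For large drifts in $L^\infty_tL^d_x$ there may be no strong solution \cite{LZ}. We do not know whether admissibility can be dropped in Theorem \ref{form}, and we do not treat $p=d=2$. The restriction $p\geq2$ in \ref{lps} matters only for $d=1$. It is not stated in \cite{B1}, but the proof there also uses the local integrability of $|b|^2$.
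\end{Remark}

\section{Existence}

We fix $T\geq1$ and set $b=0$, $\sigma=I$, $V=0$, $g_\delta=0$ after time $T$. By H\"older's and the Gagliardo--Nirenberg inequality on unit cubes, followed by Young's inequality, \ref{lps} implies \ref{fb} for every $\delta$, with
\begin{equation}\label{gdelta}
g_\delta=\delta^2+C_{d,p}\,\delta^{2-q_*}M^{q_*}\ \text{ on }[0,T],\qquad q_*:=\frac{2}{1-d/p}\leq q.
\end{equation}
Equality $q_*=q$ holds exactly on the critical line.

In Sections 2 and 3 we always assume \ref{ell}, and \ref{fb} with $\delta=\delta_0$, and we write $g:=g_{\delta_0}$. The number $\delta_0(d,\kappa)\leq1$ will be decreased finitely many times. Unless stated otherwise, $c,C>0$ depend only on $d,\kappa,T,\|g\|_{L^1}$. For all $\ell>0$,
\begin{equation}\label{morrey}
[F(t)]_{2,\ell}+[\M F(t)]_{2,\ell}\leq C_d\big(\delta_0/\ell+g(t)^{1/2}\big).
\end{equation}
For $F$, test \ref{fb} with a cutoff function. For $\M F$ on $B_\ell(z)$, apply the $L^2$ maximal inequality to $F\1_{B_{2\ell}(z)}$ and bound the rest by $\sup_{\ell'\geq\ell}[F]_{2,\ell'}$.

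\subsection{Krylov-Type Estimates for the Non-Delay Case}

We call $(b,\sigma)$ \emph{regular} if it is smooth in space and bounded together with each spatial derivative. In this subsection and the next, the coefficients are regular. Let $Y_{s,t}(x)$ be the smooth flow of \eqref{nd} \cite{Ku}, $P_{s,t}$ its transition operators, and $L=\frac12a:\nabla^2+b\cdot\nabla$. Parabolic scaling preserves $\kappa$, $\delta$ and $\int g_\delta$. We use the weight $\rho(x):=e^{-|x-z|}$, where $z\in\R^d$ is arbitrary.

\begin{Lemma}\label{kry}
For $s<t$, $\ell:=\sqrt{t-s}$ and Borel $f\geq0$,
$$P_{s,t}f(z)\leq C\Big(\ell^{-d}\int f(y)^{4/3}e^{-|y-z|/\ell}\dd y\Big)^{3/4}\leq C[f]_{4/3,\ell}.$$
\end{Lemma}
\begin{proof}
We use Nash's iteration with weights, as in \cite{FS}. By scaling let $s=0$, $t=1$. It suffices to treat $f\in C_b^\infty$ with $\inf f>0$. The function $u(s):=P_{s,1}f$ solves $-\partial_su=\frac12\dv(a\nabla u)+\tilde b\cdot\nabla u$ with $|\tilde b|\leq CF$. For $k\geq4/3$ put
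$$N_k(s):=\|u(s)\rho\|_{L^k},\qquad\varphi:=(u\rho)^{k/2},\qquad\xi:=\rho^{k/2}\nabla u^{k/2}.$$
Then $|\nabla\varphi-\xi|\leq k\varphi/2$. Integration by parts and \ref{fb} give, for small $\delta_0$,
\begin{equation}\label{energy}
-\frac{\dd}{\dd s}N_k^k\leq\int\Big(-\frac{|\xi|^2}{2\kappa}+C(k+F)|\xi|\varphi\Big)\leq-c\int|\nabla\varphi|^2+C(k^2+g)N_k^k,
\end{equation}
with constants depending only on $d,\kappa$.

Let $k_j:=\frac43\,2^j$ and $s_j:=4^{-j}$, and work on $[s_j,s_{j-1}]$, $j\geq1$. There $\int(k_j^2+g)\leq C$, so \eqref{energy} gives $N_{k_{j-1}}^{k_j}\leq CN_{k_{j-1}}(s_{j-1})^{k_j}$. For $k=k_j$, Nash's inequality reads
$$\int|\nabla\varphi|^2\geq c\,(N_{k_j}^{k_j})^{1+2/d}N_{k_{j-1}}^{-2k_j/d}.$$
Integrating \eqref{energy}, we find $N_{k_j}(s_j)\leq(C2^{jd})^{1/k_j}N_{k_{j-1}}(s_{j-1})$. The product of these factors converges, so $u(0,z)\leq CN_{4/3}(1)$.
\end{proof}

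\begin{Lemma}\label{gauss}
Let $H=F$ or $H=\M F$. The random variables
$$\xi_1:=(t-s)^{-1/6}\|H(\cdot,Y_{s,\cdot}(x))\|_{L^{3/2}(s,t)},\qquad\xi_2:=(t-s)^{-1/2}\sup_{s\leq u\leq t}|Y_{s,u}(x)-x|$$
satisfy $\E\exp(c\xi_i^2)\leq C$.
\end{Lemma}
\begin{proof}
By Lemma \ref{kry} and \eqref{morrey}, for all $s<t$ and $x$,
$$\E\int_s^tH(u,Y_{s,u}(x))^{3/2}\dd u\leq C\int_s^t\big((u-s)^{-3/4}+g(u)^{3/4}\big)\dd u\leq C(t-s)^{1/4}.$$
Split $[s,t]$ into $\lceil(2C\lambda)^4\rceil$ equal parts. The Markov property and Lemma \ref{tools} give $\E\exp(\lambda\xi_1^{3/2})\leq2^{1+C\lambda^4}$ for all $\lambda>0$. The choice $\lambda=cy^{1/2}$ yields $\Prob(\xi_1>y)\leq2e^{-cy^2}$. By H\"older's inequality, the drift contributes at most $\xi_1$ to $\xi_2$. The martingale part has a bounded integrand.
\end{proof}

\subsection{Derivative Estimates for the Non-Delay Case}

Let $\Phi_{s,t}(x):=\sup_{s\leq u\leq t}|\nabla Y_{s,u}(x)|\geq1$, with the operator norm.

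\begin{Theorem}\label{key}
There are $c_0,C_0>0$, depending only on $d,\kappa$, such that the following holds. If $m\geq1$ and \ref{fb} holds with $\delta=c_0/m$, then
$$[\E\Phi_{s,t}^m]_{2,\sqrt{t-s}}\leq\Gamma_m(s,t):=C_0m^d\exp\Big(C_0m^2\int_s^tg_{c_0/m}\Big).$$
\end{Theorem}
\begin{proof}
In this proof, constants depend only on $d,\kappa$. By scaling, the time interval is $[0,1]$. Let $S:=S^{d-1}$. Integrals without a domain are taken over $\R^d\times S$.

\emph{Step 1: the equation on $\R^d\times S$.} For a vector field $v$ on $\R^d$, define
$$\lambda_v:=\theta\cdot\nabla v\,\theta,\qquad A_v:=v\cdot\nabla_x+(\nabla v\,\theta-\lambda_v\theta)\cdot\nabla_S.$$
The spherical part of $A_v$ has divergence $\dv v-d\lambda_v$, so $\dv A_v=2\dv v-d\lambda_v$. Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and let $\sigma_0:=b-\frac12\sum_k\nabla\sigma_k\,\sigma_k$ be the Stratonovich drift. Then $|\sigma_0|\leq CF$. We write $A_k,\lambda_k$ for $v=\sigma_k$, and $A:=(A_1,\dots,A_d)$. Put
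$$\mathcal Q_{s,t}U(x,\theta):=\E\big[|J|^{2m}U(Y_{s,t}(x),J/|J|)\big],\qquad J:=\nabla Y_{s,t}(x)\theta.$$
The linearized equation is the Stratonovich equation with vector fields $(\sigma_k(x),\nabla\sigma_k(x)J)$. Hence, for $U_t\in C_b^\infty$, the function $U(s):=\mathcal Q_{s,t}U_t$ belongs to $C_b^\infty$ and solves
\begin{equation}\label{sphere}
-\partial_sU=\frac12\sum_{k=1}^d(A_k+2m\lambda_k)^2U+(A_0+2m\lambda_0)U.
\end{equation}
This equation is degenerate. However, inverting $\sigma$ and integrating the spherical parts of the $A_k$ by parts, we get for every Lipschitz function $\Xi$
\begin{equation}\label{avg}
\Big|\nabla_x\int_S\Xi\dd\theta\Big|\leq C\int_S\big(|A\Xi|+F|\Xi|\big)\dd\theta.
\end{equation}

\emph{Step 2: the energy estimate.} Let $w:=(U-1)^+$ and
$$I:=\int|Aw|^2\rho^2,\qquad R:=\int(1+m^2F^2)(1+w)^2\rho^2.$$
We test \eqref{sphere} with $w\rho^2$. After one integration by parts, the second-order terms give
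$$\frac12\sum_{k=1}^d\int_{\{U>1\}}\big(-A_k(w\rho^2)+(2m\lambda_k-\dv A_k)w\rho^2\big)\big(A_kw+2m\lambda_k(1+w)\big)\leq-\frac I4+CR.$$
The first-order terms give
$$-\frac12\int w^2\sigma_0\cdot\nabla\rho^2+\int\rho^2\Big(-\frac12w^2\dv A_0+2m\lambda_0(w+w^2)\Big).$$
The first integral is at most $CR$. The second is a finite sum of terms $\int\partial_i\sigma_0^j(x)\,\Xi$, where $\Xi=m\rho^2(\pi_1(\theta)w+\pi_2(\theta)w^2)$ and $\pi_1,\pi_2$ are quadratic polynomials with bounded coefficients. Integrating by parts in $x$ and using \eqref{avg}, we bound it by
$$Cm\int F\rho^2\big((1+w)|Aw|+(1+F)(1+w)^2\big)\leq\frac I8+CR.$$
Thus $-\frac12\frac{\dd}{\dd s}\int w^2\rho^2\leq-I/8+CR$.

To estimate $R$, let $\varphi(x)^2:=\rho(x)^2\int_S(1+w)^2\dd\theta$. By \eqref{avg} and the Cauchy--Schwarz inequality,
$$|\nabla\varphi|^2\leq C\rho^2\int_S|Aw|^2\dd\theta+C(1+F^2)\varphi^2.$$
We insert this in \ref{fb} and absorb the term containing $F^2$. For small $c_0$ this gives
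$$R\leq Cc_0^2I+C(1+m^2g_{c_0/m})\int(1+w)^2\rho^2.$$
Decreasing $c_0$, we conclude that $\mathcal E(U):=\int\big(1+((U-1)^+)^2\big)\rho^2$ satisfies
\begin{equation}\label{EQ}
\mathcal E(\mathcal Q_{s,t}U)\leq\exp\Big(C\int_s^t(1+m^2g_{c_0/m})\Big)\mathcal E(U).
\end{equation}
By uniform approximation, \eqref{EQ} extends to bounded Lipschitz functions, a class which $\mathcal Q_{s,t}$ preserves.

\emph{Step 3: the supremum in time.} For a partition $0=s_0<\dots<s_n=1$, put $U_n:=1$ and $U_j:=1\vee\mathcal Q_{s_j,s_{j+1}}U_{j+1}$. Since $\mathcal E(1\vee U)=\mathcal E(U)$, \eqref{EQ} gives
$$\int U_0^2\rho^2\leq C\exp\Big(Cm^2\int_0^1g_{c_0/m}\Big).$$
With $J_j:=\nabla Y_{0,s_j}(x)\theta$, the sequence $|J_j|^{2m}U_j(Y_{0,s_j}(x),J_j/|J_j|)$ is a supermartingale which dominates $|J_j|^{2m}$. Therefore $\Prob(\max_j|J_j|^m>y)\leq U_0/y^2$, and $\E\max_j|J_j|^m\leq2U_0^{1/2}\leq2U_0$.

Now refine the partition, and use $|B|^m\leq Cm^d\int_S|B\theta|^m\dd\theta$ for matrices $B$. The last inequality follows by integrating over a cap of radius $1/m$ around a top singular vector.
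\end{proof}

From now on $\delta_0\leq c_0/(6d)$, so the theorem applies to all $m\leq6d$ with $g_{c_0/m}=g$.

\begin{Corollary}\label{cor}
Under the assumptions of Theorem \ref{key}, for $s_0<s<t$,
\begin{equation}\label{cond}
\E\,\Phi_{s,t}(Y_{s_0,s}(x))^m\leq C\Big(1+\frac{t-s}{s-s_0}\Big)^{d/4}\Gamma_m(s,t).
\end{equation}
If $m\geq2d$ and $|x-y|\leq1$, then
\begin{equation}\label{hoelder}
\Big\|\sup_{s\leq t\leq T}|Y_{s,t}(x)-Y_{s,t}(y)|\Big\|_m\leq C\exp\big(C_0m\|g_{c_0/m}\|_{L^1}\big)|x-y|^{1-d/m}.
\end{equation}
\end{Corollary}
\begin{proof}
For \eqref{cond}, use independence, Lemma \ref{kry} and $[f]_{4/3,\ell}\leq C(1+\ell'/\ell)^{d/2}[f]_{2,\ell'}$. For \eqref{hoelder}, apply Morrey's inequality pathwise on $B_1(x)$, where its constant is bounded for $m\geq2d$. Then use Theorem \ref{key} on $[s,s+T]$.
\end{proof}

\subsection{Existence}

We return to general coefficients. An \emph{approximating sequence} consists of regular pairs $(b_n,\sigma_n)$ with the following properties. They satisfy \ref{ell} with $2\kappa$, they satisfy \ref{fb} with the same $\delta$ and $g_\delta$ as $(b,\sigma)$, and $(b_n,\sigma_n,\nabla\sigma_n)\to(b,\sigma,\nabla\sigma)$ in $L^2_{loc}$. The constants above are understood to be those for $2\kappa$.

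Such a sequence is obtained as in \cite{LZ}. Mollify in space at scale $1/n$ if $g(t)\leq n$, and take $(0,I)$ otherwise. Jensen's inequality preserves \ref{fb}, and \eqref{morrey} gives regularity. By \eqref{morrey} and Poincar\'e's inequality, each value of $\sigma_n$ is $I$ or lies within $C(\delta_0+n^{-1/2})$ of a value of $\sigma$. This gives ellipticity for large $n$. We mark the objects belonging to $(b_n,\sigma_n)$ by the index $n$.

The next statement is essentially contained in \cite{LZ}. We give a short proof that avoids compactness on Wiener space.

\begin{Theorem}\label{limit}
For all $(s,x)$ and $m<\infty$, the processes $Y^n_{s,\cdot}(x)$ converge in $L^m(\Omega;C([s,T]))$ to a strong solution $Y_{s,\cdot}(x)$ of \eqref{nd}. The limit does not depend on the approximating sequence. It is Markov, and Lemmas \ref{kry} and \ref{gauss} hold for it.
\end{Theorem}
\begin{proof}
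Fix $t\leq T$, $f\in C_b^\infty$ and indices $n,k$. Let
$$\Upsilon(s,x,y):=\E|f(Y^n_{s,t}(x))-f(Y^k_{s,t}(y))|^2.$$
Let $e$, $\mathsf p$, $\mathsf R$ be the restrictions of $\Upsilon$, $\nabla_y\Upsilon$, $\nabla_x\nabla_y\Upsilon$ to the diagonal $x=y$. On the diagonal, $\nabla_y^2\Upsilon=\nabla\mathsf p-\mathsf R$. The backward equation of the pair $(Y^n,Y^k)$ therefore gives $e(t,\cdot)=0$ and
$$\partial_se+L_ne=(b_n-b_k)\cdot\mathsf p+\tfrac12(a_n-a_k):(\nabla\mathsf p-\mathsf R)+\sigma_n(\sigma_n-\sigma_k)^\top:\mathsf R.$$
With constants that may depend on $f$, we have $0\leq e\leq C$ and $|\mathsf p|^2+|\mathsf p|+|\mathsf R|\leq CG$, where $G:=\E(\Phi^n_{s,t})^2+\E(\Phi^k_{s,t})^2$. Theorem \ref{key} gives $[G(s)]_{2,1}\leq C$. We test with $e\rho^2$, integrate the term containing $\nabla\mathsf p$ by parts, and argue as in \eqref{energy}. This yields
$$\sup_{s\leq t}\int e(s)^2\rho^2\leq C\int_0^t\!\!\int\big(|b_n-b_k|+|\sigma_n-\sigma_k|+|\nabla a_n-\nabla a_k|\big)G\rho^2.$$
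The bracket tends to $0$ in $L^2_{loc}$, and its $[\cdot]_{2,1}$-norm is at most $C(1+g)^{1/2}$. Hence the right-hand side tends to $0$ as $n,k\to\infty$.

By \eqref{hoelder}, the functions $e(s,\cdot)$ are equicontinuous, so $e\to0$ pointwise. Taking $f(y)=\arctan y^i$, we see that $Y^n_{s,t}(x)$ is Cauchy in probability. Lemma \ref{gauss} and Kolmogorov's criterion upgrade this to the asserted convergence. Interlacing two sequences shows that the limit is unique.

By equicontinuity, $P^n_{s,t}f\to P_{s,t}f$ locally uniformly. So the Markov property and Lemma \ref{kry} pass to the limit, and the proof of Lemma \ref{gauss} applies to $Y$.

It remains to pass to the limit in the equation. On $[s,s+h]$ the drift integrals are $O(\sqrt h)$ in $L^1(\Omega)$, uniformly in $n$. On $[s+h,T]$, Lemma \ref{kry} allows us to replace $b_n$ and $b$ by one bounded continuous function, with an error that is arbitrarily small for large $n$. Thus $\E\int_s^T|b_n(u,Y^n)-b(u,Y)|\dd u\to0$. The bounded coefficients $\sigma_n$ are treated in the same way.
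\end{proof}

\begin{Remark}[Centering]\label{center}
Assume \ref{osg} and let $x\in\Co$. Since $V$ grows at most linearly, Carath\'eodory's theorem gives a global solution of $\dot\psi(t)=V(t,\psi_t)$, $\psi_0=x$. Subtracting $\psi$ transforms \eqref{deq} into the equation with coefficients
$$V(t,\psi_t+\cdot)-V(t,\psi_t),\qquad b(t,\psi(t)+\cdot),\qquad\sigma(t,\psi(t)+\cdot).$$
This leaves $\kappa,\omega,M,g_\delta,\eps,D$ and admissibility unchanged. We may therefore assume $x=0$ and $|V(t,y)|\leq\omega(1)(1+\|y\|_\infty)$. If originally $V(\cdot,0)\in L^2_{loc}$, then $\psi$ is $\frac12$-H\"older on $[0,T]$.
\end{Remark}

\begin{Theorem}\label{weak}
Assume \ref{osg}. Then \eqref{deq} has a $\frac12$-admissible weak solution on $[0,T]$. If $V(\cdot,0)\in L^2_{loc}$, it is $\alpha$-H\"older for all $\alpha<1/2$.
\end{Theorem}
\begin{proof}
Center the equation, and let $Y:=Y_{0,\cdot}(0)$, extended by $0$ to $[-r,0]$. By Lemma \ref{gauss}, $Y$ is $\frac12$-admissible, it has the stated H\"older regularity, and $\E\exp(c\sup_{t\leq T}|Y(t)|^2)<\infty$. So $\sigma(t,Y(t))^{-1}V(t,Y_t)$ satisfies Novikov's condition on all sufficiently short intervals. Girsanov's theorem \cite[Corollary 3.5.14]{KS} turns $Y$ into a solution of \eqref{deq} under an equivalent measure.
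\end{proof}

\subsection{Krylov-Type Estimates for the General Case}

By \eqref{morrey} and Poincar\'e's inequality, the spatial mean oscillation of $a_n$ on $[s,s+\ell^2)\times B_\ell(z)$ is at most $C\delta_0+C(\int_s^{s+\ell^2}g)^{1/2}$, with $C=C(d,\kappa)$. For small $\delta_0$, Theorem \ref{interior} therefore applies to all $a_n$ with a common radius $\ell_0$. The next lemma is what makes uniqueness in Theorem \ref{main} unconditional.

\begin{Lemma}\label{adm}
Assume \ref{lps}. There is $\eta=\eta(d,p,q)>0$ such that every solution of \eqref{deq} on $[0,\tau]$ is $\eta$-admissible.
\end{Lemma}
\begin{proof}
Constants may depend on all data here, but not on $n$ or $f$. Let $\beta$ be the total drift of the solution $X$, and let $R>|X(0)|$. Let $\tau_R$ be the minimum of $\tau$, $T$ and the first time at which $|X(t)|+\int_0^t|\beta|\geq R$. By Theorem \ref{abp}, the measure $\mu(E):=\E\int_0^{\tau_R}\1_E(t,X(t))\dd t$ is absolutely continuous. This settles the case $p=\infty$.

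Let $p<\infty$. We may assume $q<\infty$. Choose $p_1>d$ with $p_1\geq4/3$ and $p_1/p+1/q<1$. This is possible because $d/p+1/q<1$, and because $4/(3p)+1/q\leq11/12$ when $d=1$. We claim that
\begin{equation}\label{slice}
\int f\dd\mu\leq C\sup_t\|f(t)\|_{L^{p_1}},\qquad f\geq0.
\end{equation}

Let $f\in C_c^\infty(\R^{1+d})$, and let $P^n$ belong to the driftless coefficients $(0,\sigma_n)$. Lemma \ref{kry} gives $\sup|P^n_{s,t}f(t)|\leq C(t-s)^{-d/(2p_1)}\|f(t)\|_{L^{p_1}}$. Theorem \ref{interior} with $\ell=\ell_0\wedge\sqrt{(t-s)/2}$ gives the same bound for the gradient, with an additional factor $(t-s)^{-1/2}$. Since $p_1>d$, the function $u_n(s):=\int_s^TP^n_{s,t}f(t)\dd t$ satisfies
$$|u_n|+|\nabla u_n|\leq C\sup_t\|f(t)\|_{L^{p_1}}.$$
By Theorem \ref{interior}, $(\nabla^2u_n)_n$ is also bounded in $L^{d+3}_{loc}$. It\^o's formula gives
$$\int f\dd\mu=u_n(0,X(0))-\E u_n(\tau_R,X(\tau_R))+\E\int_0^{\tau_R}\beta\cdot\nabla u_n\dd t+\frac12\int(a-a_n):\nabla^2u_n\dd\mu.$$
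The last term tends to $0$ by Theorem \ref{abp}, because $a_n\to a$ boundedly and locally in measure. This proves \eqref{slice} for smooth $f$. Mollification extends it to indicators of bounded Borel sets.

Now choose $\theta\in(1/q,1-p_1/p)$ and let $\lambda\geq1$. The times with $M(t)>\lambda^\theta$ have measure at most $C\lambda^{-\theta q}$. At all other times, $B_R\cap\{|b(t)|>\lambda\}$ has measure at most $C\lambda^{-(1-\theta)p}$. By \eqref{slice},
$$\mu\{|b|>\lambda\}\leq C\lambda^{-\theta q}+C\lambda^{-(1-\theta)p/p_1}.$$
Both exponents exceed $1$, so $\int|b|^{1+\eta}\dd\mu<\infty$ for small $\eta$. Finally, $\tau_R=\tau\wedge T$ for large $R$, almost surely.
\end{proof}

\section{Pathwise Uniqueness}

Fix $\eta\in(0,\frac12]$ such that \ref{fb} holds with $\delta=c_0\eta/d$. For $\eta=\frac12$ this is automatic. In this section, admissible means $\eta$-admissible.

\begin{Lemma}\label{ident}
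An admissible solution $X$ of \eqref{nd} on $[0,\tau]$, $\tau\leq T$, with $X(0)=y$ coincides with $Y_{0,\cdot}(y)$ on $[0,\tau]$.
\end{Lemma}
\begin{proof}
Continuing $X$ by $Y_{\tau,\cdot}(X(\tau))$, which is defined by conditioning on $\F_\tau$, we may assume $\tau=T$. Fix $t'<t\leq T$ and $f\in C_b^\infty$. Let $b^j:=b\1_{|b|\leq j}$, let $(b^j_n,\sigma_n)$ be the mollified coefficients, and let $u_{j,n}(s)$ be the corresponding $P_{s,t}f$.

By \eqref{hoelder} with $m=d/\eta$, the functions $u_{j,n}$ are uniformly $(1-\eta)$-H\"older in space. By the Markov property and Lemma \ref{gauss}, they are uniformly $\frac{1-\eta}2$-H\"older in time. For large $j$, Theorem \ref{interior} with $\ell=1/j$ yields
$$|\nabla u_{j,n}|\leq Cj^\eta\quad\text{on }[0,t']\times\R^d,$$
with $C$ independent of $j,n$. It also bounds $\nabla^2u_{j,n}$ in $L^{d+3}_{loc}([0,t']\times\R^d)$, uniformly in $n$.

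Stop $X$ at $t'$, or earlier when $|X(s)|+\int_0^s|b|^{1+\eta}$ reaches $R$. The drift of $u_{j,n}(s,X(s))$ is
$$\tfrac12(a-a_n):\nabla^2u_{j,n}+(b^j-b^j_n)\cdot\nabla u_{j,n}+(b-b^j)\cdot\nabla u_{j,n}.$$
As $n\to\infty$, the first two terms tend to $0$ in $L^1(\dd s\otimes\Prob)$ by Theorem \ref{abp}. The third is bounded by $C|b|^{1+\eta}\1_{|b|>j}$, which tends to $0$ in $L^1(\dd s\otimes\Prob)$ as $j\to\infty$.

If $n(j)$ grows fast enough, $(b^j_{n(j)},\sigma_{n(j)})$ is an approximating sequence, so $u_{j,n(j)}\to P_{\cdot,t}f$ pointwise and boundedly. Hence the stopped process $P_{s,t}f(X(s))$ is a martingale. Letting $R\to\infty$ and $t'\uparrow t$, we get $\E[f(X(t))|\F_s]=P_{s,t}f(X(s))$. Thus $X$ and $Y:=Y_{0,\cdot}(y)$ have the same law.

We conclude as in \cite{Ch}. Since $W=\int\sigma^{-1}(\dd X-b\dd t)$, the pairs $(X,W)$ and $(Y,W)$ have the same law. As $Y$ is a function of $W$, it follows that $X=Y$.
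\end{proof}

For $\eps\leq1$, define
$$\Theta_m(\eps):=\eps+\sup_n\sup_{|y-\hat y|\leq\eps}\Big\|\sup_{t\leq1}|Y^n_{0,t}(y)-Y^n_{0,t}(\hat y)|\Big\|_m.$$
By \eqref{hoelder}, $\Theta_2(\eps)\leq C\sqrt\eps$.

\begin{Theorem}\label{volterra}
Assume \ref{osg}. Let $X,\hat X$ be admissible solutions on $[0,\tau]$, $\tau\leq1$, with $\eps\leq1$. Suppose that $|V(t,X_t)|,|V(t,\hat X_t)|\leq N$ for $t<\tau$, where $N\geq1$.
\begin{enumerate}
\item For $0<u_0<u_1$,
$$\Prob(D(\tau)>u_1)\leq Ce^{CN^2}\bigg(\frac{\sqrt\eps}{u_0}+\Big(\int_{u_0}^{u_1}\frac{\dd u}{u+\omega(u)}\Big)^{-1}\bigg).$$
\item Let $\omega(u)=Ku$ and $\gamma\geq d$, and let \ref{fb} hold with $\delta=c_0/(16\gamma)$. Then
$$\|D(\tau)\|_\gamma\leq Ce^{CN^2}\Theta_{4\gamma}(\eps),$$
where $C$ may also depend on $\gamma$, $K$ and $\|g_{c_0/(16\gamma)}\|_{L^1}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
\emph{Step 1: interpolation.} Let $h(t):=\1_{t<\tau}\sigma(t,X(t))^{-1}V(t,X_t)$, and define $\hat h$ likewise. For $\lambda\in[0,1]$, the process
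$$W^\lambda:=W+\int_0^\cdot\big(\lambda h+(1-\lambda)\hat h\big)\dd s$$
is a Brownian motion under a Girsanov measure $\Q^\lambda$. For $\F_t$-measurable $\xi\geq0$ and $s\leq t$,
\begin{equation}\label{girs}
\E[\xi|\F_s]\leq e^{CN^2(t-s)}\,\E_{\Q^\lambda}[\xi^2|\F_s]^{1/2}.
\end{equation}
By Lemma \ref{ident}, on $[0,\tau]$ the process $X$ is $Y_{0,\cdot}(x(0))$ driven by $W^1$, and $\hat X$ is $Y_{0,\cdot}(\hat x(0))$ driven by $W^0$. We use these formulas to extend $X$, $\hat X$ and $D$ to $[0,1]$.

Fix $n$. Let $Z^\lambda$ and $J^\lambda$ be $Y^n_{0,\cdot}(\hat x(0))$ and $\nabla Y^n_{0,\cdot}(\hat x(0))$, driven by $W^\lambda$. The coefficients are regular and $h,\hat h$ are bounded, so $Z^\lambda$ is continuously differentiable in $\lambda$. The derivative solves the linearized equation with forcing $\sigma_n(t,Z^\lambda)(h-\hat h)\dd t$. By variation of constants,
$$\partial_\lambda Z^\lambda(t)=\int_0^tJ^\lambda(t)J^\lambda(s)^{-1}\sigma_n(s,Z^\lambda(s))(h-\hat h)(s)\dd s.$$
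Put
\begin{align*}
\Psi(s,t)&:=\int_0^1\sup_{s\leq u\leq t}|J^\lambda(u)J^\lambda(s)^{-1}|\dd\lambda,\\
A_n&:=\eps+\sup_{t\leq1}|X(t)-Z^1(t)|+\sup_{t\leq1}|\hat X(t)-Z^0(t)|.
\end{align*}
The laws of $X(s)$ and $\hat X(s)$ are absolutely continuous for $s>0$. So Lemma \ref{tools}, applied to $\sigma$, gives almost everywhere
$$|h-\hat h|\leq C\omega(D)+CN\big(\M F(s,X(s))+\M F(s,\hat X(s))\big)D.$$
With $\beta(s):=CN\big(1+\M F(s,X(s))+\M F(s,\hat X(s))\big)$, we arrive at
\begin{equation}\label{volt}
D(t)\leq A_n+\int_0^t\Psi(s,t)\beta(s)\big(D(s)+\omega(D(s))\big)\dd s,\qquad t\leq1.
\end{equation}

We need three moment bounds, each of which uses \eqref{girs}. First, Theorem \ref{limit} gives
\begin{equation}\label{mA}
\limsup_{n\to\infty}\|A_n\|_m\leq Ce^{CN^2}\Theta_{2m}(\eps).
\end{equation}
Second, by Lemma \ref{gauss}, $\mathcal B:=\|\beta\|_{L^{3/2}(0,1)}$ satisfies
\begin{equation}\label{mB}
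\|\mathcal B^k\|_m\leq e^{CN^2}(C_mN\sqrt k)^k,\qquad k\geq1.
\end{equation}
Third, suppose that \ref{fb} holds with $\delta=c_0/(2m)$. Jensen's inequality in $\lambda$ and \eqref{cond} give, uniformly in $n$,
\begin{equation}\label{mPsi}
\E[\Psi(s,t)^m|\F_{s_0}]\leq C_me^{CN^2(t-s_0)}\Big(1+\frac{t-s}{s-s_0}\Big)^{d/8},\qquad s_0<s<t.
\end{equation}

\emph{Step 2: proof of part 1.} Replace $\Psi(s,t)$ by the larger $\Psi(s,1)$ in \eqref{volt}. Bihari's inequality shows that, on $\{A_n\leq u_0,\ D(1)>u_1\}$,
$$\int_{u_0}^{u_1}\frac{\dd u}{u+\omega(u)}\leq\int_0^1\Psi(s,1)\beta(s)\dd s\leq\mathcal B\,\|\Psi(\cdot,1)\|_{L^3(0,1)}.$$
By \eqref{mPsi} with $m=3d$, we have $\E\Psi(s,1)^3\leq Ce^{CN^2}s^{-1/8}$. So the right-hand side has expectation at most $Ce^{CN^2}$. Apply Markov's inequality, let $n\to\infty$, and use \eqref{mA} with $m=1$.

\emph{Step 3: proof of part 2.} Absorb $1+K$ into $\beta$. For fixed $n$, the kernel $\Psi$ is a.s.\ bounded and $\beta$ is a.s.\ integrable. Hence \eqref{volt} can be iterated:
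$$D(1)\leq A_n\Big(1+\sum_{k\geq1}I_k\Big),\qquad I_k:=\int_{\Delta_k}\prod_{i=1}^k\Psi(t_i,t_{i+1})\beta(t_i)\dd t.$$
Here $\Delta_k:=\{0=t_0<t_1<\dots<t_k<t_{k+1}=1\}$. Let $m:=4\gamma$ and $\Pi:=\prod_{i=1}^k\Psi(t_i,t_{i+1})$. H\"older's inequality on $\Delta_k$ gives
$$I_k\leq(k!)^{-2/3}\mathcal B^k\Big(\int_{\Delta_k}\Pi^3\dd t\Big)^{1/3}.$$

Separate the odd from the even factors of $\Pi$ by the Cauchy--Schwarz inequality. Within each group the intervals $[t_{i-1},t_{i+1}]$ do not overlap. We can therefore apply \eqref{mPsi} successively, with exponent $2m$ and $s_0=t_{i-1}$. With $\ell_i:=t_{i+1}-t_i$, and since $3d/(16m)\leq1/2$,
$$\|\Pi\|_m^3\leq C^ke^{CN^2}\prod_{i=1}^k\Big(1+\frac{\ell_i}{\ell_{i-1}}\Big)^{1/2}\leq C^ke^{CN^2}e^k\prod_{i=1}^k(k\ell_{i-1})^{-1/2}.$$
In the last step we used $1+\ell_i/\ell_{i-1}\leq(1+k\ell_i)(1+k\ell_{i-1})/(k\ell_{i-1})$ and $\prod_i(1+k\ell_i)\leq e^k$. Dirichlet's integral is $\int_{\Delta_k}\prod_i\ell_{i-1}^{-1/2}\dd t=\pi^{k/2}/\Gamma(1+k/2)$. Consequently
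$$\int_{\Delta_k}\|\Pi\|_m^3\dd t\leq\frac{C^ke^{CN^2}}{k!}.$$
Minkowski's inequality and \eqref{mB} now give
$$\sum_{k\geq1}\|I_k\|_{2\gamma}\leq e^{CN^2}\sum_{k\geq1}\frac{(CN\sqrt k)^k}{k!}\leq e^{CN^2}\sum_{k\geq1}\frac{(C'N)^k}{\sqrt{k!}}\leq C''e^{C''N^2}.$$
We conclude by the Cauchy--Schwarz inequality and \eqref{mA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
Center the equation as in Remark \ref{center}, and let $\eps\leq1$. For integers $R\geq2$, let $\tau_R$ be the first time at which $|X|\vee|\hat X|\geq R$, and put $\tau_1:=0$. Before $\tau_R$, Theorem \ref{volterra} applies with $N=1+2\omega(1)R$.

\emph{Uniqueness and existence.} Since $\omega(u)\geq\omega(1)u$ on $[0,1]$, we have $\int_0^1\dd u/(u+\omega(u))=\infty$. Take $\eps=0$ in part 1 of Theorem \ref{volterra}, and let $u_0\to0$ and then $R\to\infty$. This gives pathwise uniqueness up to $\tau\wedge1$. Restarting at integer times gives it up to $\tau$. Admissibility is an almost sure property of the path, so the Yamada--Watanabe argument \cite{YW} applies within the admissible class. With Theorem \ref{weak}, it yields a strong solution on $[0,T]$. Since $T$ is arbitrary, the solution is global.

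\emph{Continuity.} By \eqref{girs} and Lemma \ref{gauss}, for all sufficiently small $T_0\leq1$,
\begin{equation}\label{exit}
\Prob(\tau_R\leq T_0)\leq Ce^{CR^2T_0}e^{-cR^2/T_0}\leq Ce^{-cR^2/(2T_0)},\qquad R\geq2,
\end{equation}
where $C$ also depends on $\omega(1)$. Together with part 1 of Theorem \ref{volterra}, this shows that $D(T_0)\to0$ in probability as $\eps\to0$. The convergence is uniform in the initial segments and in the starting time. Conditioning at the multiples of $T_0$, we reach $T$ in $j_0:=\lceil T/T_0\rceil$ steps.

\emph{Moments.} Let $\omega(u)=Ku$ and $\gamma\geq d$, and let \ref{fb} hold for all $\delta$. Decompose according to the events $\{\tau_{R-1}\leq T_0<\tau_R\}$. Part 2 of Theorem \ref{volterra} and \eqref{exit} give
\begin{equation}\label{short}
\|D(T_0)\|_\gamma\leq C\,\Theta_{8\gamma}(\eps)\sum_{R\geq2}e^{CR^2}\,\Prob(\tau_{R-1}\leq T_0)^{1/(2\gamma)}\leq C\,\Theta_{8\gamma}(\eps),
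\end{equation}
provided $T_0$ is small. Both $T_0$ and $C$ depend only on $\gamma,K,d,\kappa,T$, $\|g\|_{L^1}$ and $\|g_{c_0/(32\gamma)}\|_{L^1}$.

For $\eps>1$, divide the segment from $x$ to $\hat x$ into $\lceil\eps\rceil$ equal parts. By \eqref{hoelder}, we obtain for all $\eps>0$ and all $m\geq8\gamma$
$$\|D(T_0)\|_\gamma\leq C\exp\big(C_0m\|g_{c_0/m}\|_{L^1}\big)\big(\eps\vee\eps^{1-d/m}\big),$$
with $C$ and $T_0$ independent of $m$. We iterate $j_0$ times, using conditioning and Jensen's inequality:
\begin{equation}\label{long}
\|D(T)\|_\gamma\leq C\exp\big(Cm\|g_{c_0/m}\|_{L^1}\big)\big(\eps\vee\eps^{1-j_0d/m}\big).
\end{equation}
Taking $m$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1 follows from \eqref{gdelta}, Lemma \ref{adm} and Theorem \ref{form}.

On the critical line, \eqref{gdelta} gives $m\|g_{c_0/m}\|_{L^1}\leq Cm^{q-1}$. With $\Lambda:=\log^+(1/\eps)$, estimate \eqref{long} becomes
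$$\|D(T)\|_\gamma\leq C\eps\exp\big(Cm^{q-1}+C\Lambda/m\big).$$
The choice $m=8\gamma+\Lambda^{1/q}$ gives the second bound of part 2.

Below the critical line, $q_*<q$. Fix $m\geq1$, and put $t_j:=2^{-j}$ and $m_j:=2mj^2$, so that $\sum_j1/m_j\leq1/m$. For fixed $n$, we have $\Phi^n_{0,t_j}(y)\to1$ a.s.\ as $j\to\infty$. The chain rule therefore gives
$$\Phi^n_{0,1}(y)\leq\prod_{j\geq1}\Phi^n_{t_j,t_{j-1}}\big(Y^n_{0,t_j}(y)\big).$$
By H\"older's inequality, \eqref{cond} with $s_0=0$, and \eqref{gdelta},
$$\log\|\Phi^n_{0,1}(y)\|_m\leq\sum_{j\geq1}\frac{\log\big(C\,\Gamma_{m_j}(t_j,t_{j-1})\big)}{m_j}\leq C\sum_{j\geq1}\Big(\frac{\log m_j}{m_j}+m_j^{q_*-1}2^{-j(1-q_*/q)}\Big).$$
The series converges, so $\Theta_m(\eps)\leq C\eps$. Now \eqref{short}, subdivision and iteration give the first bound of part 2.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}, part 1]
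We adapt Tsirelson's example \cite{T}. The fractional part is replaced by a tent map whose amplitude is matched to $\omega$. Put
$$c_k:=\omega(2^{-k-3}),\qquad t_k:=\sum_{j>k}2^{-j}/c_j,\qquad f(u):=2\operatorname{dist}(u,\mathbb Z).$$
The series converges because $\int_0^1\dd u/\omega(u)<\infty$. Choose $k_0\geq1$ with $t_{k_0}\leq r$. For $k>k_0$ and $t\in(t_k,t_{k-1}]$, define
$$V(t,x):=c_k\,f\Big(2^{k+1}\big(x^1(t_k-t)-x^1(t_{k+1}-t)\big)\Big)e_1,$$
and let $V:=0$ at all other times. Then $V$ is bounded, and concavity gives
$$|V(t,x)-V(t,y)|\leq c_k\min\big(1,2^{k+3}\|x-y\|_\infty\big)\leq\omega(\|x-y\|_\infty).$$

Consider the recursion
$$U_{k-1}=f\big(U_k+2^k(W^1(t_{k-1})-W^1(t_k))\big),\qquad k>k_0,$$
where $W^1$ now denotes the first coordinate of $W$. If $U_k$ is uniform on $[0,1]$ and independent of $W$, then so is $U_{k-1}$. By Kolmogorov's extension theorem, there is a solution $(U_k)_{k\geq k_0}$ in which every $U_k$ has these two properties.

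Let $\F_t$ be generated by $W|_{[0,t]}$ and the $U_k$ with $t_k\leq t$. Any finite number of these $U_k$ are functions of a single $U_n$ and of $W|_{[0,t]}$. Hence $W$ is an $(\F_t)$-Brownian motion. Put
$$X(t):=W(t)+e_1\int_0^t\sum_{k>k_0}c_kU_k\1_{(t_k,t_{k-1}]}(s)\dd s.$$
Since $c_k(t_{k-1}-t_k)=2^{-k}$, the recursion says that $U_k=f(2^{k+1}(X^1(t_k)-X^1(t_{k+1})))$. So $X$ solves \eqref{deq}. It is not a function of $W$, because $U_k$ is non-constant and independent of $W$. By Girsanov's theorem, the law of $(X,W)$ is the same for all solutions. Thus no solution is strong, and pathwise uniqueness fails by \cite{YW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, parts 2 and 3]
We use a self-similar drift, as the counterexample of \cite{LZ} does, but with a small and varying amplitude. Let $B(y):=ye^{-|y|^2}$ and
$$b(t,y):=\alpha(t)\,t^{-1/2}B(y/\sqrt t),\qquad0<t\leq1,$$
where $0\leq\alpha\leq\alpha_0$ is measurable. For $d/p+2/q=1$ we have $\|b(t)\|_{L^p}=C\alpha(t)t^{-1/q}$. For a standard Gaussian vector $G$, integration by parts gives $\E\nabla B(G)=\E[B(G)G^\top]=c_1I$ with $c_1>0$.

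Fix a small $\nu>0$, and then a small $\alpha_0$, both depending only on $d$. Let $Z:=\hat X-X$ and $t_*:=\eps^2/\nu<1$. Both solutions stay within $\eps+C\alpha_0\sqrt t$ of $W(t)$. Moreover, $|Z(t)|\geq\eps-C\alpha_0\sqrt t\geq\eps/2$ for $t\leq t_*$. We have
$$\dot Z=\frac{\alpha(t)}t\,\mathsf A(t)Z,\qquad\mathsf A(t):=\int_0^1\nabla B\Big(\frac{X(t)+\lambda Z(t)}{\sqrt t}\Big)\dd\lambda.$$
In particular $Z$ never vanishes, and $\vartheta:=Z/|Z|$ satisfies $|\vartheta(t)-\vartheta(\nu t)|\leq C\alpha_0\log(1/\nu)$.

The vector $G:=(W(t)-W(\nu t))/\sqrt{(1-\nu)t}$ is independent of $\vartheta(\nu t)$. For $t\geq t_*$ we have $\E|\mathsf A(t)-\nabla B(G)|\leq C(\sqrt\nu+\alpha_0)$. Hence
$$\E\big[\vartheta(t)\cdot\mathsf A(t)\vartheta(t)\big]\geq c_1-C\big(\sqrt\nu+\alpha_0\log(1/\nu)\big)\geq c_1/2.$$
We integrate the equation for $\log|Z|$ from $t_*$ to $1$ and apply Jensen's inequality. For $\eps<\nu$ we have $t_*<\eps$, and so
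$$\E D(1)\geq\frac\eps2\exp\Big(\frac{c_1}2\int_\eps^1\alpha(t)\frac{\dd t}t\Big).$$

For the first claim of part 2, take $\alpha:=c\Lambda^{-1/q}\1_{[\eps,1]}$ with $c$ small. For the second, take $\alpha(t):=\alpha_0(\log(e/t))^{-1/q}/\log\log(e^e/t)$, which satisfies $\int_0^1\alpha^q\dd t/t<\infty$. For part 3, take a continuous non-decreasing $\alpha\leq\alpha_0$ with $\alpha(0)=0$ and $\frac{c_1}2\alpha(\eps)\geq\chi(\eps)+1/\Lambda$ for small $\eps$. Then $b\in C([0,1];L^d)$, and the last integral is at least $\alpha(\eps)\Lambda$.
\end{proof}

\appendix
\section{Appendices}

We collect the known results used above.

\begin{Theorem}[Krylov \cite{K1}]\label{abp}
Let $\dd X=\beta\dd t+\varsigma\dd W$, with progressively measurable $\beta,\varsigma$ and $\kappa^{-1}I\leq\varsigma\varsigma^\top\leq\kappa I$. Let $\tau\leq T$ be a stopping time such that $|X|\leq R$ on $[0,\tau]$ and $\int_0^\tau|\beta|\dd t\leq R$. Then, for Borel $f$,
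$$\E\int_0^\tau|f(t,X(t))|\dd t\leq C(d,\kappa,T,R)\,\|f\|_{L^{d+1}([0,T]\times B_R)}.$$
\end{Theorem}

The next statement is the interior form of the $W^{1,2}_{d+3}$ estimate of Dong and Kim \cite{DK} for non-divergence equations. It follows from their estimate on the whole space by the usual cutoff argument, scaling and the parabolic Sobolev embedding. We write $Q_\ell:=[s,s+\ell^2)\times B_\ell(z)$.

\begin{Theorem}\label{interior}
There are $\eps_0,C>0$, depending only on $d,\kappa$, with the following property. Let $a$ satisfy \ref{ell}, and suppose that for all cylinders of radius $\ell\leq\ell_0$
$$\frac1{|Q_\ell|}\int_{Q_\ell}\Big|a(t,x)-\frac1{|B_\ell|}\int_{B_\ell(z)}a(t,y)\dd y\Big|\dd x\dd t\leq\eps_0.$$
If $\ell\leq\ell_0$, $|b|\leq1/\ell$, and $u\in W^{1,2}_{d+3}(Q_\ell)$ solves $\partial_tu+Lu=f$, then
$$\ell\sup_{Q_{\ell/2}}|\nabla u|+\ell^2|Q_\ell|^{-\frac1{d+3}}\|\nabla^2u\|_{L^{d+3}(Q_{\ell/2})}\leq C\Big(\operatorname*{osc}_{Q_\ell}u+\ell^2\sup_{Q_\ell}|f|\Big).$$
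\end{Theorem}

The following two facts are classical; see \cite{Z} and the appendix of \cite{B1}.

\begin{Lemma}\label{tools}
\begin{enumerate}
\item If $\phi\in W^{1,1}_{loc}(\R^d)$, then at all Lebesgue points $x,y$ of $\phi$,
$$|\phi(x)-\phi(y)|\leq C_d|x-y|\big(\M|\nabla\phi|(x)+\M|\nabla\phi|(y)\big).$$
\item (Khas'minskii) If $\beta\geq0$ is progressively measurable and $\E[\int_s^t\beta|\F_s]\leq1/2$ for all $s\in[s_0,t]$, then $\E[\exp\int_{s_0}^t\beta\,|\F_{s_0}]\leq2$.
\end{enumerate}
\end{Lemma}

\end{document}
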